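\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\Bq}{B^{\mathrm q}}
\newcommand{\Cq}{C^{\mathrm q}}
\newcommand{\Rq}{R^{\mathrm q}}
\newcommand{\D}{\mathsf D}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\exact}[3]{#1\rightarrowtail #2\twoheadrightarrow #3}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title[Localisation, d\'evissage and its converse]{Localisation, d\'evissage and its converse via binary complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

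\begin{abstract}
We prove the localisation and d\'evissage theorems algebraically in every degree, taking Grayson's presentation by binary complexes as the definition of the higher $K$-groups. We also find the exact scope of d\'evissage. An exact category has the same $K$-groups as every exact category that it generates under extensions if and only if its idempotent completion is abelian. In all other cases the failure is already visible in $K_1$.
\end{abstract}

\maketitle

\section*{Introduction}

Quillen built higher algebraic $K$-theory on a short list of theorems, each proved with homotopy theory \cite{Qui}. Grayson's presentation of the $K$-groups by generators and relations \cite{Gra1} makes it possible to ask for proofs that use none. Harris \cite{Har} gave such proofs of additivity, resolution and cofinality. He left localisation and d\'evissage open, noting that the acyclic binary complexes in an abelian category do not form an abelian category.

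Grayson \cite{Gra2} constructed by elementary means a long exact sequence for any exact functor, with a relative group as its third term. K\"ock \cite{Koc} recently returned to d\'evissage and studied surjectivity on $K_1$ for categories of finite length. He handles binary short exact sequences whose middle term has length at most $6$, apart from one exceptional case.

We take Grayson's presentation as the definition of $K_n$ and prove both missing theorems for all $n$.

\begin{theorem}[Localisation]
Let $\mc S$ be a Serre subcategory of an abelian category $\mc A$. There is a long exact sequence
\[
\cdots\to K_{n+1}(\mc A/\mc S)\to K_n\mc S\to K_n\mc A\to K_n(\mc A/\mc S)\to\cdots\to K_0(\mc A/\mc S)\to0 .
\]
\end{theorem}

Say that an exact category $\mc B$ \emph{filters} an exact category $\mc A$ if $\mc B$ is a full subcategory, the inclusion is exact, and every object of $\mc A$ has a finite admissible filtration with quotients in $\mc B$. We call an exact category \emph{abelian} if it is an abelian category and all its short exact sequences are admissible. Idempotent completion is denoted by $\mc B^\natural$.

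\begin{theorem}[D\'evissage]
If $\mc B$ filters $\mc A$ and $\mc B^\natural$ is abelian, then $K_n\mc B\to K_n\mc A$ is an isomorphism for every $n\ge0$.
\end{theorem}

Our third theorem shows that there is no other $\mc B$ for which this conclusion always holds. It appears to be new for Quillen's $K$-groups too, which agree with Grayson's by \cite{Gra1}.

\begin{theorem}[Converse]
Let $\mc B$ be an exact category such that $\mc B^\natural$ is not abelian. Then $\mc B$ filters an exact category $\mc A$ for which $K_1\mc B\to K_1\mc A$ is not surjective. We may take $\mc B$ to be closed under admissible subobjects and quotients in $\mc A$, and to carry the induced exact structure.
\end{theorem}

The plan is as follows. In section \ref{background} we extend Grayson's definition to dg categories, a setting that is preserved by forming acyclic binary complexes. In section \ref{localisation} we prove a localisation theorem there, using only Grothendieck groups of triangulated categories. In section \ref{devissage} we show that surjectivity on $K_n$, for a suitable class of functors, implies surjectivity on $K_{n+1}$ and injectivity on $K_n$ for the same class. Both of Quillen's theorems follow. In section \ref{converse} we prove the converse by constructing a trace on binary complexes. Only homological algebra is used.

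Several of the ideas have precedents. Kasprowski and Winges \cite{KW} adapted binary complexes to stable $\infty$-categories. For homotopically defined $K$-groups, Theorem \ref{loc} is due to Waldhausen and Thomason \cite{Wal,TT}, and Theorem \ref{unip} to Burklund and Levy \cite{BL}, who deduce it from d\'evissage and Barwick's theorem of the heart \cite{Bar}. Efimov \cite{Efi} deduced d\'evissage from the theorem of the heart by means of filtered objects. The work closest to section \ref{devissage} is that of Wei \cite{Wei}. He uses the $\infty$-categorical form of the same dimension shift, including its application to the diagonal functor, to reprove the theorem of the heart. His argument takes the homotopical localisation theorem as input. What we add in sections \ref{background}--\ref{devissage} is a derivation of all of this from the presentation. As for the converse, \cite{BL} contains examples showing that the hypotheses of its theorem on coconnective rings cannot be weakened. We know of no earlier result covering every non-abelian exact category.

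\section{Binary complexes and derived categories}\label{background}

In this section we recall Grayson's groups, extend them to dg categories, and compare the two definitions. Our reference for exact categories is \cite{Buh}. Categories whose $K$-groups are taken are small.

A \emph{binary complex} in an exact category $\mc N$ is a graded object with two differentials $d$ and $\tilde d$. Let $\Cq\mc N$ be the exact category of bounded acyclic complexes, and $\Bq\mc N$ that of bounded binary complexes with both differentials acyclic. The functor $\Delta\colon\Cq\mc N\to\Bq\mc N$ repeats the differential. It is split by the functors $\top$ and $\bot$, which retain $d$ and $\tilde d$ respectively. Grayson's group $K_n\mc N$ is $K_0(\Bq)^n\mc N$ modulo the objects that are diagonal in some direction. Equivalently,
\begin{equation}\label{rec}
K_{n+1}\mc N=\coker\bigl(\Delta\colon K_n\Cq\mc N\to K_n\Bq\mc N\bigr).
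\end{equation}
By Harris's cofinality theorem \cite{Har}, the map $K_n\mc N\to K_n\mc N^\natural$ is injective for $n=0$ and bijective for $n>0$.

Triangulated subcategories are strictly full. Such a subcategory is \emph{thick} if it is closed under summands, and \emph{dense} if every object is a summand of one of its objects. We use the following facts about triangulated subcategories $\mc S$ and $\mc U$ of $\mc T$.
\begin{enumerate}
\item[(T1)] The sequence $K_0\mc S\to K_0\mc T\to K_0(\mc T/\mc S)\to0$ is exact, and every element of $K_0\mc T$ is the class of an object.
\item[(T2)] If $\mc S$ is dense, then $K_0\mc S\to K_0\mc T$ is injective, and an object lies in $\mc S$ if and only if its class lies in $K_0\mc S$ \cite[\S2]{Tho}.
\item[(T3)] If every morphism from an object of $\mc U$ to an object of $\mc S$ factors through $\mc U\cap\mc S$, then $\mc U/(\mc U\cap\mc S)\to\mc T/\mc S$ is fully faithful. This functor is an equivalence whenever every object of $\mc T$ receives a morphism from an object of $\mc U$ with cone in $\mc S$ \cite[II.2.3]{Ver}.
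\item[(T4)] A triangulated category with a bounded $t$-structure is idempotent complete \cite{LC}.
\end{enumerate}

\begin{defn}
A \emph{dg pair} is a dg category $\mc C$ having finite sums, shifts, and cones of closed morphisms of degree $0$, together with a thick subcategory of $H^0\mc C$, whose objects are called \emph{null}. We write $h\mc C$ for the Verdier quotient of $H^0\mc C$ by the null objects. A \emph{morphism} of dg pairs is a dg functor preserving null objects.
\end{defn}

Within a dg pair, a \emph{map} is a closed morphism of degree $0$, and a \emph{weak equivalence} is a map with null cone. Maps $X\to Y\to Z$ with zero composite form an \emph{exact sequence} if $\operatorname{Cone}(X\to Y)\to Z$ is a weak equivalence. An exact sequence gives a triangle in $h\mc C$. A dg adjunction between morphisms of pairs descends to an adjunction on the categories $h$.

The \emph{kernel} of a morphism $\pi\colon\mc C\to\mc Q$ is the full dg subcategory of objects with null image. It is a dg pair with the same null objects as $\mc C$, and $h\ker\pi$ is a thick subcategory of $h\mc C$.

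For an idempotent complete exact category $\mc N$, let $\D\mc N$ be the dg pair of bounded complexes, the acyclic ones being null \cite[\S10]{Buh}. Then $h\D\mc N=D^b\mc N$, and its Grothendieck group is $K_0\mc N$.

\begin{defn}
Let $\phi\colon\mc D\to\mc C$ be a morphism of dg pairs. An object of $R(\phi)$ is a finitely supported family $(N_k)_{k\in\mb Z}$ of objects of $\mc D$, with maps $d\colon\phi N_k\to\phi N_{k-1}$ satisfying $d^2=0$. Its morphism complexes consist of the families of morphisms in $\mc D$ whose images commute with $d$. Shifts, cones and null objects are defined termwise. Taking total complexes gives a morphism $\Tot\colon R(\phi)\to\mc C$, whose kernel we denote by $\Rq(\phi)$.
\end{defn}

For the identity of $\mc C$ we obtain the pairs $C\mc C$ and $\Cq\mc C$ of complexes and acyclic complexes. For the diagonal $\mc C\to\mc C\times\mc C$ we obtain the pairs $B\mc C$ and $\Bq\mc C$ of binary complexes and acyclic binary complexes; here $\Tot=(\Tot\top,\Tot\bot)$. For $\mc D\to0$ we obtain the pair $\Gr\mc D$ of graded objects.

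We put $K_0\mc C=K_0(h\mc C)$ and define $K_n\mc C$ recursively by \eqref{rec}. It is generated by the objects of $(\Bq)^n\mc C$.

For $X$ in $\mc D$, let $X\at k\in R(\phi)$ be $X$ placed in degree $k$. Let $e_kX\in\Rq(\phi)$ be $X$ placed in degrees $k$ and $k-1$, with $d=1$. Truncation gives exact sequences $N_{\le k}\to N\to N_{>k}$, so the objects $X\at k$ generate $hR(\phi)$ as a triangulated category.

\begin{lem}\label{add}
\begin{enumerate}
\item If $F'\to F\to F''$ is a sequence of morphisms of dg pairs that is exact on each object, then $K_nF=K_nF'+K_nF''$. In particular the shift induces $-1$.
\item The functors $X\mapsto X\at k$ induce an isomorphism $\bigoplus_kK_n\mc D\cong K_nR(\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear for $n=0$, and its hypothesis is inherited by $\Bq F'\to\Bq F\to\Bq F''$. In (2), the evaluations $N\mapsto N_k$ show injectivity. Each generator of $K_nR(\phi)$ comes from the subcategory of objects supported in some finite interval. Applying (1) to the truncations of the inclusion of this subcategory shows surjectivity.
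\end{proof}

Let $R_{\ge l}$ be the subcategory of $R(\phi)$ supported in degrees $\ge l$. Its inclusion has the left adjoint $N\mapsto N_{\ge l}$, so $hR_{\ge l}$ is a full subcategory of $hR(\phi)$. On $R_{\ge l}$, evaluation in degree $l$ has the left adjoint $X\mapsto X\at l$. Hence
\begin{equation}\label{homs}
\Hom_{hR(\phi)}(X\at k,Y\at l)=
\begin{cases}0&\text{if }k<l,\\ \Hom_{h\mc D}(X,Y)&\text{if }k=l.\end{cases}
\end{equation}
We call $\phi$ \emph{tame} if, for all $X,Y$ and all $k>l$, the functor $\Tot$ induces a bijection
\[
\Hom_{hR(\phi)}(X\at k,Y\at l)\to\Hom_{h\mc C}(\phi X[k],\phi Y[l]).
\]
By the five lemma, $\Tot$ is then bijective on $\Hom(N,M)$ whenever the support of $N$ lies strictly above that of $M$.

\begin{lem}\label{tame}
\begin{enumerate}
\item A morphism $\phi$ is tame if it has a left adjoint $\lambda$ whose unit is the identity. In particular identities are tame.
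\item The diagonal $\mc C\to\mc C\times\mc C$ is tame.
\item Every morphism factors as $\psi\iota$, where $h\iota$ is an equivalence and $\psi$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P_kX$ consist of $X$ in degree $k$ and $\lambda\phi X$ in degree $k-1$, with $d=1_{\phi X}$. Then $P_k$ is left adjoint to evaluation in degree $k$. So for $k>l$ there are no non-zero morphisms from $P_kX$ to a shift of $Y\at l$. Also $\Tot P_kX$ is null. The exact sequence $(\lambda\phi X)\at{k-1}\to P_kX\to X\at k$ therefore lets us lower $k$ by one. We arrive at the case $k=l$ with $X$ in the image of $\lambda$. There, by \eqref{homs}, our map is the adjunction bijection.

(2) We work with complexes supported in degrees $\ge l$. The functor $\top$ then has a left adjoint $L_\top$, which freely adjoins $\tilde d$. Explicitly, $(L_\top N)_j=\bigoplus_{i\ge j}wN_i$ for $j\ge l$, where $w$ is the alternating word in $d,\tilde d$ of length $i-j$ whose rightmost letter is $\tilde d$. On the summand with the empty word, $d$ acts by the differential of $N$. In all other cases $d$ and $\tilde d$ act by prefixing a letter, giving zero if a letter is repeated. Define $L_\bot$ symmetrically.

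Evaluation in degree $k$ also has a left adjoint $F$, where $FX$ has a copy of $X$ for every alternating word of length at most $k-l$. There is a termwise split exact sequence
\[
FX\to L_\top(X\at k)\oplus L_\bot(X\at k)\to X\at k,
\]
whose second map is the difference of the counits. There are no non-zero morphisms from $FX$ to a shift of $Y\at l$. Hence $(\top,\bot)$ induces a bijection
\[
\Hom_{hB\mc C}(X\at k,Y\at l)\cong\Hom_{hC\mc C}(X\at k,Y\at l)^2 .
\]
Now apply (1) to the identity.

(3) Given $\phi\colon\mc D\to\mc C$, let $\mc L$ be the dg pair of triples $(D,C,u)$, where $u\colon\phi D\to C$ is a map. Morphisms are commuting squares, and a triple is null if $D$ and $C$ are. The projection $\mc L\to\mc C$ has the left adjoint $C\mapsto(0,C,0)$, so it is tame by (1). Let $\psi$ be its restriction to the subcategory $\mc D'$ of triples in which $u$ is a weak equivalence. Then $hR(\psi)$ is a full subcategory of $hR(\mc L\to\mc C)$, so $\psi$ is tame. Put $\iota D=(D,\phi D,1)$. The projection $\mc D'\to\mc D$ is left inverse to $\iota$, and the natural map $\iota D\to(D,C,u)$ is a weak equivalence.
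\end{proof}

The next proposition underlies both sections \ref{localisation} and \ref{devissage}.

\begin{prop}\label{key}
Let $\phi$ be tame, and let $\mc E\subset hR(\phi)$ be the triangulated subcategory generated by the objects $e_kX$.
\begin{enumerate}
\item For every $M$ and every integer $m$ there is a morphism $M\to M'$ in $hR(\phi)$, with cone in $\mc E$, such that $M'$ is supported in degrees $\le m$.
\item The category $h\Rq(\phi)$ is the thick closure of $\mc E$, and the functor $\Tot\colon hR(\phi)/h\Rq(\phi)\to h\mc C$ is fully faithful.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\Gamma M$ by $(\Gamma M)_k=M_k\oplus M_{k+1}$ and $d(x,y)=(dx,x-dy)$. The functor $\Gamma$ preserves termwise split sequences and sends $X\at k$ to $e_kX$, so $\Gamma M\in\mc E$. The kernel of the projection $\Gamma M\to M$ is a copy of $M$ moved down one degree. The connecting morphism thus lowers the support of $M$ by one and has cone in $\mc E$. Iterating gives (1).

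For (2) it suffices to show that $\Tot\colon hR(\phi)/\mc E\to h\mc C$ is fully faithful. Given $g\colon\Tot N\to\Tot M$, choose $s\colon M\to M'$ as in (1), with $M'$ supported below $N$. By tameness $\Tot(s)g=\Tot(u)$ for some $u$, so $g=\Tot(s^{-1}u)$. If $u\colon N\to M$ in $hR(\phi)$ has $\Tot(u)=0$, then $su=0$ by tameness, so $u$ vanishes in the quotient. Every morphism of the quotient is such a $u$ followed by an isomorphism, so the functor is faithful.
\end{proof}

\begin{prop}\label{inv}
Let $F\colon\mc C\to\mc C'$ be a morphism such that $hF$ is fully faithful with dense image. Then $\Bq F$ and $\Cq F$ have the same property. Moreover $K_0F$ is injective, and $K_nF$ is bijective for $n\ge1$.
\end{prop}

\begin{proof}
By \eqref{homs} and tameness, $hBF$ is bijective on morphisms between the generators $X\at k$. It is therefore fully faithful, and so is $h\Bq F$. Each $e_kX'$ is a summand of some $e_kFX$, so $h\Bq F$ has dense image by Proposition \ref{key}. The same applies to $\Cq F$.

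By (T2), the maps $K_0F$ and $K_0\Bq F$ are injective. So is $K_1F$, since $K_1$ is a natural summand of $K_0\Bq$.

Let $N\in\Bq\mc C'$. As $\sum(-1)^k[N_k]=0$, we can choose objects $Z_k$, almost all zero, with $[N_k]+[Z_k]+[Z_{k+1}]=0$ in $K_0\mc C'$. The terms of $N'=N\oplus\bigoplus e_kZ_k$ have class zero, so by (T2) they lie in the essential image of $hF$. Hence $N'$ lies in the essential image of $hBF$. A preimage is acyclic because $hF$ is fully faithful. Since $[N']=[N]$ in $K_1\mc C'$, the map $K_1F$ is surjective. The higher degrees follow by induction from \eqref{rec}.
\end{proof}

\begin{prop}\label{compare}
For idempotent complete exact categories $\mc N$ there are natural isomorphisms $K_n\mc N\cong K_n\D\mc N$.
\end{prop}

\begin{proof}
The categories $\Bq\mc N$ and $\Cq\mc N$ are again idempotent complete. By induction, \eqref{rec} and Proposition \ref{inv}, it suffices to show that $h\D\Bq\mc N\to h\Bq\D\mc N$ is an equivalence, and likewise for $\Cq$. The two proofs are the same.

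An object of $\Bq\D\mc N$ is a bounded complex $X$ of binary complexes in $\mc N$ such that $\top X$ and $\bot X$ have acyclic total complexes. It is null when it is acyclic as a complex of binary complexes. If two terms of a short exact sequence of bounded complexes in $\mc N$ are acyclic, so is the third. Hence a bounded complex in $\Bq\mc N$ is null in this sense exactly when it is acyclic in $\Bq\mc N$. By (T3) it remains to find a weak equivalence to $X$ from a bounded complex in $\Bq\mc N$.

Suppose that $X_i=0$ for $i>m$, and that $X_i\in\Bq\mc N$ for all $i<j$, where $j<m$. The formula in the proof of Proposition \ref{key} gives an admissible epimorphism $\Gamma X_j\to X_j$ with $\Gamma X_j\in\Bq\mc N$. Replace $X_j$ by $\Gamma X_j$ and $X_{j+1}$ by $X_{j+1}\times_{X_j}\Gamma X_j$. The new complex maps onto $X$ with contractible kernel. After finitely many such steps all terms other than $X_m$ lie in $\Bq\mc N$. Then so does $X_m$, since the total complexes are acyclic.
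\end{proof}

In particular, an exact functor between idempotent complete exact categories induces isomorphisms on all $K_n$ if it induces an equivalence of bounded derived categories.

\section{The localisation theorem}\label{localisation}

Call a morphism $\pi\colon\mc C\to\mc Q$ of dg pairs, with kernel $\mc W$, a \emph{localisation} if $h\mc C/h\mc W\to h\mc Q$ is fully faithful with dense image. Quillen's theorem for abelian categories will follow in section \ref{devissage} from the next result.

\begin{thm}\label{loc}
For every localisation $\mc C\to\mc Q$ with kernel $\mc W$, and every $n\ge0$, there is a natural exact sequence
\[
K_{n+1}\mc C\to K_{n+1}\mc Q\xrightarrow{\ \partial\ }K_n\mc W\to K_n\mc C\to K_n\mc Q .
\]
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{stable}
If $\pi$ is a localisation with kernel $\mc W$, then $\Bq\pi$ and $\Cq\pi$ are localisations with kernels $\Bq\mc W$ and $\Cq\mc W$.
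\end{lem}

\begin{lem}\label{five}
Theorem \ref{loc} holds for $n=0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{loc}]
Assume the theorem for $n$, and apply it to $\Cq\pi$ and $\Bq\pi$. By naturality, $\Delta$ and $\top$ make the first exact sequence a direct summand of the second. The cokernel is therefore exact. By \eqref{rec} it is the required sequence for $n+1$.
\end{proof}

Let $\mc C/\mc W$ be the dg category $\mc C$ with the objects of $\mc W$ declared null. Proposition \ref{inv} applies to $\mc C/\mc W\to\mc Q$, so in both lemmas we may assume that $\mc Q=\mc C/\mc W$. Then $hB\mc Q=hB\mc C/hB\mc W$.

\begin{proof}[Proof of Lemma \ref{stable}]
The kernels are as stated by definition. The image of $h\Bq\pi$ contains every $e_kX$. By Proposition \ref{key}(2), density will therefore follow from full faithfulness. By (T3), it suffices to factor each morphism $N\to M$ in $hB\mc C$, with $N\in\Bq\mc C$ and $M\in B\mc W$, through $\Bq\mc W$.

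Proposition \ref{key}(1), applied in $B\mc W$, gives a triangle $U\to M\to M'$ with $U\in\Bq\mc W$ and $M'$ supported below $N$. By tameness, $\Hom(N,M')=\Hom(\Tot N,\Tot M')=0$. So our morphism factors through $U$. The proof for $\Cq$ is identical.
\end{proof}

\begin{proof}[Proof of Lemma \ref{five}]
Let $\mc V\subset B\mc C$ be the kernel of $B\mc C\to\mc Q\times\mc Q$. Then $h\Bq\mc Q=h\mc V/hB\mc W$. The group $K_0B\mc W$ is generated by the diagonal objects $X\at k$. By (T1), the group $K_1\mc Q$ is thus $K_0\mc V$ modulo diagonal objects. We may therefore define
\[
\partial[N]=[\Tot\top N]-[\Tot\bot N]\in K_0\mc W .
\]
This is natural and vanishes on $K_1\mc C$. Its image dies in $K_0\mc C$, where both terms equal $\sum(-1)^k[N_k]$.

By Proposition \ref{key}, the functor $\Tot$ embeds $hB\mc C/h\Bq\mc C$ in $h\mc C\times h\mc C$. It therefore embeds $h\mc V/h\Bq\mc C$ in $h\mc W\times h\mc W$. Both embeddings are dense, as their images contain all the pairs $(X,X)$.

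Let $x\in K_0\mc V$ satisfy $\partial x=0$. Then $x-\Delta\top x$ has zero image in $K_0\mc W\times K_0\mc W$. By (T2) and (T1) it comes from $K_0\Bq\mc C$. This proves exactness at $K_1\mc Q$.

Let $X\in\mc W$ have class zero in $K_0\mc C$. By (T2) we have $(X,0)\cong\Tot N$ for some $N\in B\mc C$. Then $N\in\mc V$ and $\partial[N]=[X]$. This proves exactness at $K_0\mc W$. Exactness at $K_0\mc C$ is (T1).
\end{proof}

\section{The d\'evissage theorem}\label{devissage}

Following \cite{BL}, we call a morphism $\phi\colon\mc D\to\mc C$ of dg pairs \emph{unipotent} if $h\mc D$ has a bounded $t$-structure, with heart $\mc H$, such that:
\begin{enumerate}
\item[(U1)] $\Hom(X,Y[i])\to\Hom(\phi X,\phi Y[i])$ is bijective for $X,Y\in\mc H$ and $i\le0$;
\item[(U2)] $h\mc C$ is the thick closure of the image of $\phi$.
\end{enumerate}
The map in (U1) is then injective for $i=1$. Indeed, a class in $\Hom(X,Y[1])$ is given by an extension in $\mc H$, and a section of its image comes from $\mc H$.

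\begin{thm}\label{unip}
A unipotent morphism induces isomorphisms on $K_n$ for all $n\ge0$.
\end{thm}

The theorem follows from the next three statements. For a tame morphism $\phi\colon\mc D\to\mc C$, put $f_kX=(e_kX)[-k]$ and define
\[
\phi'\colon\Gr\mc D\to\Rq(\phi),\qquad (X_k)_k\mapsto\bigoplus_kf_kX_k .
\]

\begin{lem}\label{zero}
If $\phi$ is unipotent, then $K_0\phi$ is surjective.
\end{lem}

\begin{prop}\label{shift}
If $\phi$ is tame and satisfies \textup{(U2)}, then for each $n\ge0$ there is an exact sequence
\[
0\to\coker K_{n+1}\phi\to\coker K_n\phi'\to\ker K_n\phi\to0 .
\]
\end{prop}

\begin{prop}\label{again}
If $\phi$ is tame and unipotent, then $\phi'$ is unipotent.
\end{prop}

\begin{proof}[Proof of Theorem \ref{unip}]
Suppose that every unipotent morphism is surjective on $K_n$. This holds for $n=0$ by Lemma \ref{zero}. Let $\phi$ be unipotent. By Lemma \ref{tame}(3) and Proposition \ref{inv} we may assume that $\phi$ is tame. Then $K_n\phi'$ is surjective by Proposition \ref{again}. Proposition \ref{shift} now shows that $K_n\phi$ is injective and $K_{n+1}\phi$ is surjective. The theorem follows by induction.
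\end{proof}

\begin{proof}[Proof of Lemma \ref{zero}]
Write $\mc X*\mc Y$ for the class of objects $Z$ in triangles $X\to Z\to Y$ with $X\in\mc X$ and $Y\in\mc Y$. This operation is associative. Let $\mc H_i\subset h\mc C$ be the essential image of $\mc H[i]$.

We claim that $\mc H_0*\mc H_j\subset\mc H_j*\mc H_0$ for $j\ge1$. For $j\ge2$ the triangle splits, by (U1). For $j=1$, (U1) shows that the middle object is the image of the cone of a morphism $g$ in $\mc H$. That cone is an extension of $\coker g$ by $(\ker g)[1]$, which proves the claim.

The triangulated subcategory $\mc T$ generated by $\mc H_0$ is the union of the classes $\mc H_{i_1}*\dots*\mc H_{i_r}$. By the claim we may take $i_1\ge\dots\ge i_r$. Also $\Hom(\mc H_i,\mc H_j)=0$ for $i>j$. Hence the products with all indices $\ge0$, and those with all indices $\le0$, define a bounded $t$-structure on $\mc T$. By (T4), $\mc T$ is thick, so $\mc T=h\mc C$ by (U2). Thus $K_0\mc C$ is generated by the image of $\mc H$.
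\end{proof}

For the remaining proofs put $X_{(k)}=X\at k[-k]$, so that $\Tot X_{(k)}\cong\phi X$. There are natural exact sequences $X_{(k-1)}[-1]\to f_kX\to X_{(k)}$, and hence triangles
\begin{equation}\label{tri}
f_kX\to X_{(k)}\to X_{(k-1)}\to f_kX[1].
\end{equation}
The middle morphism becomes invertible on applying $\Tot$.

\begin{proof}[Proof of Proposition \ref{shift}]
By Proposition \ref{key} and (U2), $\Tot\colon R(\phi)\to\mc C$ is a localisation with kernel $\Rq(\phi)$. Using Lemma \ref{add}, identify $K_nR(\phi)$ with $\bigoplus_kK_n\mc D$ by the functors $X\mapsto X_{(k)}$. Then $K_n\Tot=K_n\phi\circ\Sigma$, where $\Sigma$ is the sum map. Theorem \ref{loc} gives an exact sequence
\[
0\to\coker K_{n+1}\phi\to K_n\Rq(\phi)\to\ker(K_n\phi\circ\Sigma)\to0 .
\]
By Lemma \ref{add}, the composite $K_n\Gr\mc D\to K_n\Rq(\phi)\to K_nR(\phi)$ sends an element $x$ of the $k$th summand to $x_{(k)}-x_{(k-1)}$. It is therefore injective with image $\ker\Sigma$. Dividing the last two groups of the sequence by $K_n\Gr\mc D$ gives the result.
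\end{proof}

\begin{proof}[Proof of Proposition \ref{again}]
Give $h\Gr\mc D=\bigoplus_kh\mc D$ the termwise $t$-structure. Condition (U2) for $\phi'$ is Proposition \ref{key}(2).

For (U1), let $X,Y\in\mc H$. We compute $\Hom(X_{(j)},f_lY[i])$ from \eqref{tri}, \eqref{homs} and tameness. It vanishes for $j>l$ and for $j<l-1$. For $j=l$ the long exact sequence is that of the maps $\Hom(X,Y[i])\to\Hom(\phi X,\phi Y[i])$. These are bijective for $i\le0$ and injective for $i=1$, so our group vanishes for $i\le1$. For $j=l-1$ our group is $\Hom(X,Y[i-1])$. In summary, for $i\le1$,
\[
\Hom(X_{(j)},f_lY[i])=
\begin{cases}\Hom(X,Y)&\text{if $j=l-1$ and $i=1$,}\\0&\text{otherwise.}\end{cases}
\]
Applying \eqref{tri} in the first variable, we obtain for $i\le0$ an injection
\[
\Hom(f_kX,f_lY[i])\hookrightarrow\Hom(X_{(k-1)}[-1],f_lY[i]).
\]
The target vanishes unless $k=l$ and $i=0$, when it is $\Hom(X,Y)$. In that case the injection sends $f_k(g)$ to $g$, because $X_{(k-1)}[-1]\to f_kX$ is natural. So $f_k$ is bijective on $\Hom(X,Y)$. This proves (U1).
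\end{proof}

\begin{cor}[D\'evissage]
If $\mc B$ filters $\mc A$ and $\mc B^\natural$ is abelian, then $K_n\mc B\cong K_n\mc A$ for all $n\ge0$.
\end{cor}

\begin{proof}
An exact category embeds fully in its derived category, with no negative Ext groups. Hence $\D\mc B^\natural\to\D\mc A^\natural$ satisfies (U1), and the filtrations give (U2). So $K_n\mc B^\natural\cong K_n\mc A^\natural$ by Theorem \ref{unip} and Proposition \ref{compare}. Cofinality gives the result for $n>0$ and injectivity for $n=0$. Surjectivity on $K_0$ follows from the filtrations.
\end{proof}

\begin{cor}[Localisation]
For a Serre subcategory $\mc S$ of an abelian category $\mc A$, the sequence in the introduction is exact.
\end{cor}

\begin{proof}
The kernel $\mc W$ of $\D\mc A\to\D(\mc A/\mc S)$ consists of the complexes with homology in $\mc S$. The functor $D^b\mc A/h\mc W\to D^b(\mc A/\mc S)$ is an equivalence \cite[Theorem 3.2]{Miy}. The morphism $\D\mc S\to\mc W$ is unipotent, since a bounded complex is an iterated extension of shifts of its homology objects. Now combine Theorems \ref{loc} and \ref{unip}, Proposition \ref{compare} and (T1).
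\end{proof}

\section{The converse theorem}\label{converse}

In this section $\mc B$ is an exact category such that $\mc B^\natural$ is not abelian. For an automorphism $g$ of an object $T$, let $[T,g]$ be the class in $K_1$ of the binary complex $T\rightrightarrows T$ in degrees $1$ and $0$, with differentials $g$ and $1$.

\begin{thm}\label{conv}
The category $\mc B$ filters an exact category $\mc A$ in which some class $[T,g]$ lies outside the image of $K_1\mc B$. Moreover $\mc B$ has the induced exact structure and is closed under admissible subobjects and quotients in $\mc A$.
\end{thm}

The objects of $\mc A$ will carry parametrised endomorphisms, as in \cite{LM}. The invariant that detects $[T,g]$ is modelled on the Dennis trace and on determinant functors \cite{Del}.

All functors on $\mc B$ are additive. We write the action of morphisms on the right for contravariant functors and on the left for covariant ones. The hypothesis on $\mc B$ is used only in the following proposition, whose proof we postpone.

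\begin{prop}\label{data}
There are a prime field $k$, an objectwise exact sequence $0\to E\to G\to A\to0$ of functors $\mc B^{\mathrm{op}}\to\mathbf{Ab}$, a morphism $f\colon X\to Y$ and an element $y\in G(Y)$ such that:
\begin{enumerate}
\item $E$ and $A$ take values in $k$-vector spaces, $E$ is right exact and $A$ is left exact;
\item $yf$ lies in $E(X)$ but not in $E(Y)f$.
\end{enumerate}
\end{prop}

Let $V=\Hom_k(E,k)$, a left exact covariant functor. Put
\[
M(P,Q)=A(P)\otimes_kV(Q),
\]
which is left exact in each variable. Let $a\in A(Y)$ be the image of $y$, and choose $b\in V(X)$ vanishing on $E(Y)f$ but not on $yf$. Then
\begin{equation}\label{ab}
af=0,\qquad fb=0,\qquad b(yf)\ne0 .
\end{equation}

Consider the additive category of triples $(P,\theta_P,\eta_P)$ with $P\in\mc B$ and $\theta_P,\eta_P\in M(P,P)$. Its morphisms are the $u\colon P\to Q$ with $u\theta_P=\theta_Qu$ and $u\eta_P=\eta_Qu$.

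Let $q\colon P\to P''$ be a morphism of triples that is an admissible epimorphism in $\mc B$, with kernel $i\colon P'\to P$. Then $q\theta_Pi=0$, so $\theta_Pi=i\theta_{P'}$ for a unique $\theta_{P'}$, and similarly for $\eta$. As $i$ acts injectively on $M$, this makes $P'$ the kernel of $q$ among triples. The dual statement holds for cokernels. Pullbacks of admissible epimorphisms are kernels of admissible epimorphisms, and dually. So the sequences that are exact in $\mc B$ form an exact structure on the category of triples.

We embed $\mc B$ as the triples $(P,0,0)$. The formulae above show that it is closed under admissible subobjects and quotients. Let $\mc A$ be its closure under extensions. Then $\mc B$ filters $\mc A$ and has the induced exact structure.

\begin{lem}\label{trace}
Let $\tilde M\to M$ be an objectwise surjection of biadditive functors, with kernel $L$. Suppose given homomorphisms $\tau_P\colon L(P,P)\to k$, for $P\in\mc A$, such that $\tau_Q(u\kappa)=\tau_P(\kappa u)$ for all $u\colon P\to Q$ in $\mc A$ and all $\kappa\in L(Q,P)$. Then there is a homomorphism $t\colon K_1\mc A\to k$, vanishing on the image of $K_1\mc B$, such that
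\[
t[T,g]=\tau_T(\sigma-g\sigma g^{-1})
\]
for every automorphism $g$ of $T$ and every lift $\sigma\in\tilde M(T,T)$ of $\theta_T$.
\end{lem}

\begin{proof}
For each $P\in\mc A$ fix a lift $\tilde\theta_P$ of $\theta_P$, taking $\tilde\theta_P=0$ if $\theta_P=0$. We first attach an element of $k$ to each short exact sequence $S=(P'\xrightarrow{i}P\xrightarrow{q}P'')$ of $\mc A$.

Call a triple \emph{special} if it has the form $(ui,\,iu+vq,\,qv)$ with $u\in\tilde M(P,P')$ and $v\in\tilde M(P'',P)$. By left exactness, $(A(P)/A(P''))\otimes(V(P)/V(P'))$ injects into $M(P',P'')$. As $q\theta_Pi=0$, it follows that
\begin{equation}\label{decomp}
\theta_P\in A(P)\otimes V(P')+A(P'')\otimes V(P).
\end{equation}
Hence there is a special triple $(\sigma',\sigma,\sigma'')$ in which $\sigma$ lifts $\theta_P$. For any such triple, left exactness forces $\sigma'$ and $\sigma''$ to lift $\theta_{P'}$ and $\theta_{P''}$. Put
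\[
c(S)=\tau_P(\tilde\theta_P-\sigma)-\tau_{P'}(\tilde\theta_{P'}-\sigma')-\tau_{P''}(\tilde\theta_{P''}-\sigma'').
\]
The two summands in \eqref{decomp} meet in $M(P'',P')$. So two choices of $(u,v)$ differ by a pair $(wq,-iw)$ with $w\in\tilde M(P'',P')$, plus a pair $(\kappa,\mu)$ of elements of $L$. The first pair does not change the triple. The second does not change $c(S)$, since $\tau_P(i\kappa+\mu q)=\tau_{P'}(\kappa i)+\tau_{P''}(q\mu)$. Thus $c(S)$ is well defined.

Next let $(P_{ij})_{0\le i,j\le2}$ be a commutative diagram in $\mc A$ with short exact rows and columns, the maps increasing the indices. We claim that
\begin{equation}\label{nine}
\sum_i(-1)^ic(\text{row }i)=\sum_j(-1)^jc(\text{column }j).
\end{equation}
It suffices to find lifts $\sigma_{ij}$ of the nine elements $\theta_{P_{ij}}$ that are special along every row and column. By left exactness,
\[
A(P_{12})\cap A(P_{21})=A(P_{22}),\qquad V(P_{01})\cap V(P_{10})=V(P_{00}).
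\]
Choose bases of $A(P_{11})$ and $V(P_{11})$ adapted to these pairs of subspaces. Applying \eqref{decomp} to the middle row and the middle column, we find that
\[
\theta_{P_{11}}\in M(P_{11},P_{00})+M(P_{21},P_{10})+M(P_{12},P_{01})+M(P_{22},P_{11}).
\]
Lift each of the four terms to an element $w\in\tilde M(P_{r,s},P_{r-1,s-1})$, where $r,s\in\{1,2\}$. Each $w$ gives a family indexed by $(i,j)$. For $i\in\{r-1,r\}$ and $j\in\{s-1,s\}$ take the composite
\[
P_{ij}\to P_{r,s}\xrightarrow{\ w\ }P_{r-1,s-1}\to P_{ij},
\]
and take zero otherwise. This family is special along every row and column. So is the sum $(\sigma_{ij})$ of the four families. Its central term lifts $\theta_{P_{11}}$, so all its terms lift the corresponding $\theta_{P_{ij}}$. This proves \eqref{nine}.

For each bounded acyclic complex $N$ in $\mc A$, choose cycle objects $Z_m$, taking $Z_m=N_m$ in the lowest non-zero degree. Put
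\[
c(N)=\sum_m(-1)^mc(\exact{Z_m}{N_m}{Z_{m-1}}).
\]
Given a short exact sequence $\exact{N'}{N}{N''}$ of acyclic complexes, the cycles form short exact sequences, by induction and the $3\times3$ lemma \cite[Corollary 3.6]{Buh}. Apply \eqref{nine} in each degree and take the alternating sum. The sequences of cycles cancel, leaving
\[
c(N)-c(N')-c(N'')=\sum_m(-1)^mc(\exact{N'_m}{N_m}{N''_m}).
\]
The right side does not involve the differentials. Hence $t(N)=c(\top N)-c(\bot N)$ is additive on $\Bq\mc A$. It vanishes on diagonal complexes and on $\Bq\mc B$.

Finally, $(0,\sigma,g\sigma g^{-1})$ is a special triple for $0\to T\xrightarrow{g}T$, and $c$ vanishes on $T\xrightarrow{1}T\to0$. This gives the formula for $t[T,g]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
In each of two cases we give $\tilde M$, $\tau$, an object $T$ of $\mc A$ with $X$ and $Y$ as distinct summands in $\mc B$, and a lift $\sigma$ of $\theta_T$. Regard $f$ as a square-zero endomorphism of $T$. It will annihilate $\theta_T$ and $\eta_T$ on both sides, so that $g=1+f$ is an automorphism in $\mc A$. We shall also have $f\sigma=0$. Lemma \ref{trace} then gives $t[T,g]=\tau_T(\sigma f)$, and it remains to see that this is non-zero.

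Suppose first that $G$ takes values in $k$-vector spaces, as it must if $k=\mb Q$. Let $\tilde M(P,Q)=G(P)\otimes_kV(Q)$. Then $L(P,Q)=E(P)\otimes_kV(Q)$, and we let $\tau$ be evaluation. Take
\[
T=X\oplus Y,\qquad\theta_T=a\otimes b\in M(Y,X),\qquad\eta_T=0,\qquad\sigma=y\otimes b .
\]
The subobject $X$ shows that $T\in\mc A$. The annihilation conditions follow from \eqref{ab}, and $\tau_T(\sigma f)=b(yf)\ne0$.

Otherwise $k=\mb F_p$, the functor $G$ is killed by $p^2$, and some $w\in G(W)$ has order $p^2$. Identify the additive group of $k$ with $p\mb Z/p^2$, and let $H=\Hom(G,\mb Z/p^2)$. As $\mb Z/p^2$ is self-injective, the restriction $H\to V$ is surjective. Let $\tilde M(P,Q)=G(P)\otimes_{\mb Z}H(Q)$. Then $L$ is generated by the tensors $x\otimes\chi$ with $x\in E$ or $\chi|_E=0$. Consider the pairing
\[
\tilde M(P,Q)\times\tilde M(Q,P)\to\mb Z/p^2,\qquad
\langle x\otimes\chi,\,x'\otimes\chi'\rangle=\chi(x')\,\chi'(x).
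\]
A value $\chi(x)$ is divisible by $p$ if $x\in E$ or $\chi|_E=0$, and it is zero if both hold. Hence the pairing takes values in $k$ on $L\times\tilde M$, and vanishes on $L\times L$. It therefore induces a pairing $L(P,Q)\times M(Q,P)\to k$.

Put $\tau_P(\kappa)=\langle\kappa,\eta_P\rangle$. For $u\colon P\to Q$ in $\mc A$ we have
\[
\langle u\kappa,\eta_Q\rangle=\langle\kappa,\eta_Qu\rangle=\langle\kappa,u\eta_P\rangle=\langle\kappa u,\eta_P\rangle,
\]
as Lemma \ref{trace} requires. Choose $\chi'\in H(W)$ with $\chi'(w)=1$, and a lift $\chi\in H(X)$ of $b$. Let $a'\in A(W)$ and $b'\in V(W)$ be the images of $w$ and $\chi'$. Take $T=X\oplus W\oplus Y$, with
\[
\theta_T=a\otimes b'\in M(Y,W),\qquad\eta_T=a'\otimes b\in M(W,X),\qquad\sigma=y\otimes\chi' .
\]
The filtration $X\subset X\oplus W\subset T$ shows that $T\in\mc A$. The products $f\sigma$, $f\theta_T$ and $\eta_Tf$ vanish because the summands do not match, and $\theta_Tf=f\eta_T=0$ by \eqref{ab}. Finally,
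\[
\tau_T(\sigma f)=\langle yf\otimes\chi',\,w\otimes\chi\rangle=\chi'(w)\,\chi(yf)=b(yf)\ne0 .\qedhere
\]
\end{proof}

It remains to prove Proposition \ref{data}. We may assume that $\mc B$ is idempotent complete. Indeed, given data for $\mc B^\natural$, we can add complements to $X$ and $Y$, extend $f$ and $y$ by zero, and restrict the functors to $\mc B$.

Let $\mc G$ be the abelian category of left exact functors $\mc B^{\mathrm{op}}\to\mathbf{Ab}$. We recall the following from \cite[A.7]{TT}. Kernels and filtered colimits in $\mc G$ are computed objectwise. The Yoneda embedding $\mc B\to\mc G$ is exact. A morphism $F\to F'$ is an epimorphism if and only if each element of each $F'(P)$ lifts to $F$ after pulling back along some admissible epimorphism onto $P$. A morphism of $\mc B$ that is an epimorphism in $\mc G$ is admissible.

Call $F\in\mc G$ \emph{flat} if it is a filtered colimit of objects of $\mc B$. By the usual equational criterion this is equivalent to the following condition: whenever $x\in F(Y)$ and $xf=0$, we can write $x=zc$ with $c\colon Y\to Q$ in $\mc B$, $z\in F(Q)$ and $cf=0$.

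\begin{lem}\label{flat}
Flat objects are closed under filtered colimits, extensions and kernels of epimorphisms. If $F$ is flat and $P'\rightarrowtail P$ is an admissible monomorphism of $\mc B$, then the pushout of $P\leftarrowtail P'\to F$ is flat.
\end{lem}

\begin{proof}
The criterion passes to filtered colimits. The pushout is a filtered colimit of pushouts formed in $\mc B$, so it is flat.

Let $0\to F_1\to F_2\to F_3\to0$ be exact, with $F_3$ flat. Suppose that $F_1$ is flat. Then $F_2$ is a filtered colimit of extensions of objects $P''\in\mc B$ by $F_1$. Some admissible epimorphism $P\to P''$ lifts to such an extension. If its kernel is $P'$, the extension is the pushout of $P\leftarrowtail P'\to F_1$. Hence $F_2$ is flat.

Suppose instead that $F_2$ is flat, and let $x\in F_1(Y)$ with $xf=0$. Write $x=zc$ with $z\in F_2(Q)$ and $cf=0$. The image of $z$ in $F_3$ is killed by $c$, so it equals $z'e$ for some $e\colon Q\to P$ with $ec=0$. Choose an admissible epimorphism $r\colon P_1\to P$ and a lift $z_1\in F_2(P_1)$ of $z'r$. Then $z\,\mathrm{pr}_1-z_1\mathrm{pr}_2$ lies in $F_1(Q\times_PP_1)$. It pulls back to $x$ along $(c,0)$, and $(c,0)f=0$. So $F_1$ is flat.
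\end{proof}

\begin{proof}[Proof of Proposition \ref{data}]
If the cokernel in $\mc G$ of a morphism of $\mc B$ is flat, the criterion makes it a summand of an object of $\mc B$. It then lies in $\mc B$, and the morphism is an admissible epimorphism followed by an admissible monomorphism. If this held for every morphism, $\mc B$ would be abelian. So $\mc G$ contains a non-flat object.

A torsion object of $\mc G$ is a filtered union of iterated extensions of objects killed by primes. A torsion-free object $F$ is the kernel of an epimorphism from $F\otimes\mb Q$ to a torsion object. By Lemma \ref{flat} there is therefore a non-flat $A\in\mc G$ with values in vector spaces over some prime field $k$. Choose $f\colon X\to Y$ and $a\in A(Y)$ violating the criterion.

If $k=\mb F_p$, we can also arrange that $p\cdot1_X$ factors through $f$. To see this, write $W/p$ for the cokernel of $p\cdot 1_W$ in $\mc G$. If $W/p\notin\mc B$ for some $W\in\mc B$, take $A=W/p$ and $f=p\cdot1_W$, and let $a$ be the projection. If every $W/p$ lies in $\mc B$, replace $f$ by $X/p\to Y/p$ and $a$ by the induced element. The criterion is still violated, and now $p\cdot1_X=0$.

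We next use a small object argument, as in \cite{ET}. Let $G_0\to A$ be an objectwise surjection from a direct sum of objects of $\mc B$. Given $G_j\to A$, consider all diagrams $P\leftarrowtail P'\to G_j$ for which $P'\to A$ is zero. Let $G_{j+1}$ be their simultaneous pushout, and extend the map to $A$ by zero on each $P$. By Lemma \ref{flat}, the colimit $G'$ of the $G_j$ is flat. The map $G'\to A$ is objectwise surjective. Its kernel $E'$ is left exact and, by construction, turns admissible monomorphisms into surjections. So $E'$ is exact.

Let $y\in G'(Y)$ lift $a$, so that $yf\in E'(X)$. If $yf$ lay in $E'(Y)f$, then $a$ would have a lift killed by $f$. The criterion for $G'$ would then give the factorisation that $a$ does not have. So $yf\notin E'(Y)f$.

If $k=\mb F_p$, put $E=E'/pE'$ and $G=G'/pE'$, with the quotients formed objectwise. Then $E$ is right exact, and condition (2) holds because $pE'(X)\subset E'(Y)f$. If $k=\mb Q$, put $E=E'\otimes\mb Q$ and $G=G'\otimes\mb Q$. Then $E$ is exact and $G$ is flat, so the previous paragraph applies to them and gives (2).
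\end{proof}

\begin{thebibliography}{Gra2}

\bibitem[Bar]{Bar} C. Barwick, \emph{On exact $\infty$-categories and the theorem of the heart}, Compos. Math. \textbf{151} (2015), 2160--2186.

\bibitem[B\"uh]{Buh} T. B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[BL]{BL} R. Burklund and I. Levy, \emph{On the $K$-theory of regular coconnective algebras}, Selecta Math. \textbf{29} (2023); arXiv:2112.14723.

\bibitem[Del]{Del} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. \textbf{67} (1987), 93--177.

\bibitem[Efi]{Efi} A. I. Efimov, \emph{Some remarks on Quillen's d\'evissage theorem}, arXiv:2505.13260.

\bibitem[ET]{ET} P. C. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem[Gra1]{Gra1} D. R. Grayson, \emph{Algebraic $K$-theory via binary complexes}, J. Amer. Math. Soc. \textbf{25} (2012), 1149--1167.

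\bibitem[Gra2]{Gra2} D. R. Grayson, \emph{Relative algebraic $K$-theory by elementary means}, arXiv:1310.8644.

\bibitem[Har]{Har} T. Harris, \emph{Algebraic proofs of some fundamental theorems in algebraic $K$-theory}, Homology Homotopy Appl. \textbf{17} (2015); arXiv:1311.5162.

\bibitem[KW]{KW} D. Kasprowski and C. Winges, \emph{Algebraic $K$-theory of stable $\infty$-categories via binary complexes}, arXiv:1805.06175.

\bibitem[K\"oc]{Koc} B. K\"ock, \emph{On presentations of $K$-groups by generators and relations}, arXiv:2605.28461.

\bibitem[LC]{LC} J. Le and X.-W. Chen, \emph{Karoubianness of a triangulated category}, J. Algebra \textbf{310} (2007), 452--457.

\bibitem[LM]{LM} A. Lindenstrauss and R. McCarthy, \emph{On the Taylor tower of relative $K$-theory}, Geom. Topol. \textbf{16} (2012), 685--750.

\bibitem[Miy]{Miy} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra \textbf{141} (1991), 463--483.

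\bibitem[Qui]{Qui} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Tho]{Tho} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\bibitem[TT]{TT} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[Ver]{Ver} J.-L. Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes}, Ast\'erisque \textbf{239} (1996).

\bibitem[Wal]{Wal} F. Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. \textbf{1126}, Springer, 1985, 318--419.

\bibitem[Wei]{Wei} C. Wei, \emph{D\'evissage for algebraic $K$-theory of small stable $\infty$-categories}, arXiv:2601.14626.

\end{thebibliography}

\end{document}
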